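\documentclass[a4paper,11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amsfonts}

\newcommand{\srb}{\textsc{srb}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\chis}{\chi_\mathrm{s}}
\newcommand{\chiu}{\chi_\mathrm{u}}
\newcommand{\diff}{\mathrm{d}}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\dimH}{\mathrm{dim}_\mathrm{H}\,}
\newcommand{\area}{\mathrm{area}}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{lemma}{Lemma}

\begin{document}
\title{\bf A Short Proof of the Dimension Estimate for\\ Piecewise Hyperbolic Attractors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Persson's lower bound for the Hausdorff dimension of piecewise hyperbolic attractors in the plane. His transversality condition is used for one iterate only. It implies that the \srb-measure is absolutely continuous or the map is invertible almost everywhere, and in both cases the bound follows. No assumption on the multiplicity entropy is needed.
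\end{abstract}

\section{Introduction}

Pesin constructed \srb-measures for injective piecewise hyperbolic maps in \cite{Pesin}, and Schmeling and Troubetzkoy treated maps with overlapping branches in \cite{ST}. For a planar map with Lyapunov exponents $\chis<0<\chiu$, they showed that the dimension of the \srb-measure is at most $1-\chiu/\chis$, and that this value is attained exactly when the map is invertible almost everywhere. It is the value given by Young's formula \cite{Young} for surface diffeomorphisms.

Overlaps can lower the dimension. Falconer \cite{Falconer} and Simon \cite{Simon} showed that they do not do so for certain skew-products over a full shift. Persson \cite{Persson} removed the skew-product structure, using transversality of unstable curves, an idea from Tsujii's work \cite{Tsujii} on fat solenoidal attractors. He proved that an ergodic component $\Lambda_1$ of the attractor satisfies
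\[
  \dimH \Lambda_1 \geq \min\biggl\{2,\,1-\frac{\chiu}{\chis}\biggr\},
\]
if a transversality condition holds and the multiplicity entropy is zero. His proof, the only one that we know of, builds families of long curves with controlled growth and a limit measure on them. The energy of this measure is estimated by following angles and distances between pairs of curves through all iterates, and the number of cylinders is bounded by a theorem of Kruglikov and Rypdal \cite{KR}.

In this paper we replace that construction by one observation. The \srb-measure is the sum of its images under the branches of the map. If two of these images have a common part, then this part is spread along two transversal families of curves, and so it is absolutely continuous. The dimension is then $2$. If no two have a common part, then the map is invertible almost everywhere. In that case the position of a point almost determines a long piece of its past and future itinerary, and the estimate follows from the Shannon--McMillan--Breiman theorem. No curve is iterated more than once.

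Each half of the argument rests on a known principle. That two transversal families of curves force absolute continuity goes back to Alberti \cite{Alberti} and to Alberti, Cs\"ornyei and Preiss \cite{ACP}. The computation with squares in Lemma~\ref{lem:dichotomy} is essentially that of Bate and Orponen \cite{BO}. The estimate in the invertible case is one half of Young's formula, and for \srb-measures it is contained in \cite{ST}. We prove it by counting itineraries, in the spirit of Brin and Katok \cite{BK}; see Huang and Zhang \cite{HZ} for a one-sided estimate for $C^1$ maps. A dichotomy of a related kind was recently obtained for surface repellers by Li, Pan, Tong and Xu \cite{LPTX}, using additive combinatorics. Our contribution is the reduction of Persson's theorem to these two principles.

Both halves are proved in full below. Apart from textbook results, we use only the absolute continuity of the unstable conditional measures and the entropy formula, which are also background results in \cite{Persson}.

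\section{Outline of the Paper}

Section~\ref{sec:maps} describes the maps and their \srb-measures, and Section~\ref{sec:trans} recalls the transversality condition. The theorem is stated in Section~\ref{sec:dimension}, illustrated in Section~\ref{sec:example} and proved in Section~\ref{sec:proof}.

\section{Piecewise Hyperbolic Maps} \label{sec:maps}

Let $K\subset\R^2$ be a bounded domain, let $N$ be a relatively closed subset, and let $f\colon K\setminus N\to K$ be a $C^2$ map. Put $N^+=N\cup\partial K$, and let $N^-$ consist of the limits of $f(z)$ as $z$ approaches $N^+$. We keep the labels of \cite{Persson} for the assumptions.
\begin{itemize}
\item[(A2)] The second derivatives of $f$ and of its inverse branches at $x$ are bounded by $Cd(x,N^+)^{-\alpha}$ and $Cd(x,N^-)^{-\alpha}$ respectively, for some constants $C$ and $\alpha$.
\item[(A4)] There are cone fields $C^\mathrm{u}$ and $C^\mathrm{s}$, at an angle bounded away from zero. The first is invariant and uniformly exponentially expanded under forward iteration, and the second under backward iteration.
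\item[(A5)] The set $K\setminus N$ is a disjoint union of open sets $K_1,\ldots,K_p$, and $f|_{K_i}$ extends to a diffeomorphism $f_i\colon\overline{K_i}\to\overline{f(K_i)}$.
\item[(A6)] The set $N^+$ consists of finitely many smooth curves, uniformly transversal to the unstable cones.
\item[(A7)] The cone fields are continuous on each $K_i$ and extend continuously to its closure.
\item[(A8)] For some $q$, at most $L_0$ singularity curves of $f^q$ pass through any one point, and $a^q>L_0+1$. Here $a$ is the infimum of the expansion of $\diff f$ on the unstable cones.
\end{itemize}
As usual, a map is called $C^1$ on a closed set if it is the restriction of a $C^1$ map on a neighbourhood. Thus $f_i$ and $f_i^{-1}$ are Lipschitz. An \emph{unstable curve} is a smooth ($C^1$) arc with all tangents in the unstable cones. We write $\ell_\gamma$ for arc length on a curve $\gamma$.

\subsection{The \srb-measure}

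Following \cite{ST}, put $\hat K=K\times[0,1]$ and $\hat K_i=K_i\times[0,1]$, take a small $\tau\in(0,1/p)$, and define an injective map by
\[
  \hat f(x,t)=\bigl(f(x),\,\tau t+(i-1)/p\bigr),\qquad x\in K_i .
\]
Let $\pi(x,t)=x$. If a point has an infinite backward orbit, then its $t$-coordinate is determined by its backward itinerary.

\begin{theorem}[{\rm Pesin \cite{Pesin}, Schmeling and Troubetzkoy \cite{ST}}] \label{the:srb}
Assume \textup{(A2)} and \textup{(A4)--(A8)}. Then $\hat f$ has an \srb-measure, with at most countably many ergodic components. Each normalised component $\hat\mu$ has the following properties.
\begin{enumerate}
\item[\textup{(i)}] There is a measurable partition into subsets of local unstable manifolds, whose conditional measures are absolutely continuous with respect to arc length.
\item[\textup{(ii)}] The entropy $h_{\hat\mu}(\hat f)$ equals the positive Lyapunov exponent $\chiu$.
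\end{enumerate}
\end{theorem}

Fix such a component and put $\mu=\pi_*\hat\mu$. This is an ergodic $f$-invariant probability measure. The corresponding \emph{ergodic component of the attractor}, $\Lambda_1$, is a set with $\mu(\Lambda_1)=1$, and this is all that we need to know about it. By invariance,
\[
  \mu=\mu_1+\cdots+\mu_p,\qquad\text{where}\quad
  \mu_i=f_*(\mu|_{K_i})=\pi_*(\hat\mu|_{\hat f(\hat K_i)}).
\]
The backward iterates of a local unstable manifold avoid the singularities. Such a manifold therefore has constant $t$-coordinate and lies in a single set $\hat f(\hat K_i)$, and its projection is the $f$-image of an unstable curve in $K_i$. Hence (i) gives
\begin{equation} \label{eq:disint}
  \mu_i=\int_{\Omega_i}\rho_\omega\,\ell_{f(\gamma_\omega)}\,\diff\theta(\omega).
\end{equation}
Here $\theta$ is the quotient probability measure of the partition, $\Omega_i$ is the set of elements lying in $\hat f(\hat K_i)$, each $\gamma_\omega$ is an unstable curve in $K_i$, and the densities $\rho_\omega\geq0$ are jointly measurable.

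\section{A Transversality Condition} \label{sec:trans}

The following is the condition of \cite{Persson}.

\begin{definition}
The map $f$ satisfies condition \textup{(T)} if there are $\varepsilon_0,\delta_0>0$ with the following property. Let $\sigma_1$ and $\sigma_2$ be the $f$-images of two unstable curves lying in different sets $K_i$, and let $B$ be a ball of radius $\varepsilon_0$ that meets both. Then there are points $x_1\in\sigma_1\cap B$ and $x_2\in\sigma_2\cap B$ for which the two sets
\[
  \bigcup_{y\in\sigma_k\cap B}B\bigl(y,\delta_0\,d_k(x_k,y)\bigr),\qquad k=1,2,
\]
are disjoint, where $d_k$ is the distance along $\sigma_k$.
\end{definition}

\section{Dimension of the Attractor} \label{sec:dimension}

\begin{theorem} \label{the:main}
Let $f$ satisfy \textup{(A2)}, \textup{(A4)--(A8)} and \textup{(T)}. Let $\Lambda_1$ be an ergodic component of the attractor, with \srb-measure $\mu$ and Lyapunov exponents $\chis<0<\chiu$. Then
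\[
  \dimH E\geq\min\biggl\{2,\,1-\frac{\chiu}{\chis}\biggr\}
\]
for every Borel set $E$ with $\mu(E)>0$. In particular, this bound holds for $\Lambda_1$. If $\chiu+\chis>0$, then $\mu$ is absolutely continuous with respect to area.
\end{theorem}

\begin{remark}
The statement about $\Lambda_1$ is Theorem~2 of \cite{Persson}, without its assumption \textup{(A9)} that the multiplicity entropy vanishes. The statements about sets of positive measure and about absolute continuity are not in \cite{Persson}.
\end{remark}

\begin{remark} \label{rem:area}
Condition \textup{(T)} is used only through the conclusion of Lemma~\ref{lem:area}, and only for the curves in \eqref{eq:disint}.
\end{remark}

\section{An Example} \label{sec:example}

We consider a simple variant of the maps in \cite[Section~8]{Persson}. Let $1<\beta<2$ and $0<\lambda<\beta/2$, let $c>0$ be small and let $R$ be large. On the parallelogram $K=\{\,|x_2|<1,\ |x_1+x_2|<R\,\}$, put
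\[
  f(x_1,x_2)=\begin{cases}
   (\lambda x_1+cx_2,\ \beta x_2-\beta+1) & \text{if } x_2>0,\\
   (\lambda x_1,\ \beta x_2+\beta-1) & \text{if } x_2<0.
  \end{cases}
\]
The multiples of the vectors $(u,1)$ with $0\leq u\leq u_0=c/(\beta-\lambda)$ form an unstable cone, and a narrow horizontal cone is stable. The singularity curves of all iterates inside $K$ are horizontal, so (A2) and (A4)--(A8) hold.

The two branches send $[0,u_0]$ to $[c/\beta,u_0]$ and $[0,\lambda u_0/\beta]$, and these intervals are disjoint since $\beta>2\lambda$. For image curves $\sigma_1$ and $\sigma_2$ from different branches, the map $(y_1,y_2)\mapsto y_1-y_2$ on $\sigma_1\times\sigma_2$ is therefore uniformly bi-Lipschitz. This gives the conclusion of Lemma~\ref{lem:area}. By Remark~\ref{rem:area}, the dimension of the attractor is at least $\min\{2,\,1-\log\beta/\log\lambda\}$, and the \srb-measure is absolutely continuous when $\lambda\beta>1$.

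\section{Proof of Theorem \ref{the:main}} \label{sec:proof}

\subsection{Absolute continuity or invertibility}

Put $\Delta_r=\{\,(y_1,y_2):|y_1-y_2|<r\,\}$.

\begin{lemma} \label{lem:area}
There is a constant $C$ such that
$(\ell_{\sigma_1}\times\ell_{\sigma_2})(\Delta_r)\leq Cr^2$
for all $\sigma_1$ and $\sigma_2$ as in \textup{(T)} and all $r<\varepsilon_0/2$.
\end{lemma}

\begin{proof}
Cover $K$ by $M$ balls of radius $\varepsilon_0/2$, and double their radii. Every pair in $\Delta_r\cap(\sigma_1\times\sigma_2)$ lies in one of the doubled balls. For such a ball $B$, take $x_1$ and $x_2$ from (T). If $y_k\in\sigma_k\cap B$ and $y_k\neq x_k$ for $k=1,2$, then
\[
  |y_1-y_2|\geq\delta_0\,d_1(x_1,y_1)+\delta_0\,d_2(x_2,y_2).
\]
Up to a null set, the pairs of $\Delta_r$ in $B$ thus lie in a product of two arcs of length at most $2r/\delta_0$. We can take $C=4M/\delta_0^2$.
\end{proof}

\begin{lemma} \label{lem:dichotomy}
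If $\mu$ is not absolutely continuous, then $f$ is injective on a Borel set of full $\mu$-measure.
\end{lemma}

\begin{proof}
Let $Z$ be a Borel set of zero area with $\mu(Z)>0$. The set $\bigcup_{n\geq0}f^{-n}(Z)$ has zero area by (A5), and full measure by ergodicity. So $\mu$ is singular.

Let $\mu_i^k$ be the measure obtained by replacing $\rho_\omega$ with $\min\{\rho_\omega,k\}$ in \eqref{eq:disint}. Fix $k$ and $i\neq j$, and let $\nu$ be the minimum of $\mu_i^k$ and $\mu_j^k$. For small $r$, Lemma~\ref{lem:area} gives
\[
  (\nu\times\nu)(\Delta_r)\leq(\mu_i^k\times\mu_j^k)(\Delta_r)\leq Ck^2r^2 .
\]
Let $A$ be compact, and let $Q_1,\ldots,Q_{n(r)}$ be the half-open squares of a grid of side $r$ that meet $A$. By the Cauchy--Schwarz inequality,
\[
  \nu(A)^2\leq n(r)\sum_l\nu(Q_l)^2
  \leq n(r)\,(\nu\times\nu)(\Delta_{2r})\leq 4Ck^2\,n(r)r^2 .
\]
As $r\to0$ we get $\nu(A)^2\leq4Ck^2\,\area(A)$, so $\nu$ is absolutely continuous. Since $\nu\leq\mu$ and $\mu$ is singular, $\nu=0$.

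The measures $\mu_i^k$ increase to $\mu_i$ as $k\to\infty$, so $\mu_1,\ldots,\mu_p$ are mutually singular. Choose disjoint Borel sets $A_i$ carrying them. Then $\bigcup_i\bigl(K_i\cap f^{-1}(A_i)\bigr)$ has full measure, and $f$ is injective on it.
\end{proof}

\subsection{Counting itineraries}

The next lemma will be applied to both $f$ and $f^{-1}$. Let $T$ preserve a probability measure $\mu$ on a bounded Borel set $X\subset\R^2$. Let $\cP$ be a finite Borel partition of $X$ such that, on each $P\in\cP$, the map $T$ is the restriction of a $C^1$ map on $\overline P$. Derivatives of $T^n$ refer to compositions of these maps. Put $\cP_n=\bigvee_{k=0}^{n-1}T^{-k}\cP$.

\begin{lemma} \label{lem:count}
Suppose that $\frac1n\log\norm{\diff_xT^n}\to\chi\geq0$ almost everywhere, and let $\varepsilon>0$. There is a Borel set $G$ with $\mu(G)>1-\varepsilon$ such that, for all large $n$, every subset of $G$ of diameter at most $e^{-(\chi+3\varepsilon)n}$ meets at most $e^{3\varepsilon n}$ elements of $\cP_n$.
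\end{lemma}

\begin{proof}
Let $L\geq\max\{3,\#\cP\}$ be a Lipschitz constant for $T$ on every element of $\cP$, and put $\eta=\varepsilon/\log L<\varepsilon$. Take $q$ so large that $e^{\varepsilon q}\geq2$, and that $\norm{\diff_xT^q}<e^{(\chi+\varepsilon)q}$ outside a set of measure less than $\eta^2$. In each element of $\cP_q$ choose a compact set on which this inequality holds, so that the union $F$ of these sets has $\mu(X\setminus F)<\eta^2$. By compactness and the mean value inequality, there is a $\delta>0$ such that any $x,y\in F$ with $|x-y|<\delta$ lie in the same element of $\cP_q$ and satisfy
\begin{equation} \label{eq:step}
  |T^qx-T^qy|\leq e^{(\chi+\varepsilon)q}|x-y| .
\end{equation}

Write $x_j=T^{qj}x$. Let $G$ be the set of $x$ such that, for every $m\geq1$, at most $\eta m$ of the points $x_0,\ldots,x_{m-1}$ lie outside $F$. The maximal ergodic inequality for $T^q$ gives $\mu(X\setminus G)\leq\mu(X\setminus F)/\eta<\varepsilon$.

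Given $n$, put $m=\lceil n/q\rceil$. The \emph{record} of $x\in G$ consists of the set $J=\{\,0\leq j<m:x_j\notin F\,\}$ together with, for each $j\in J$, the element of $\cP_q$ containing $x_j$. For large $n$ the number of records is at most
\[
  2^mL^{\eta qm}\leq e^{2\varepsilon qm}\leq e^{3\varepsilon n}.
\]
It remains to show that if $x,y\in G$ have the same record and $|x-y|\leq e^{-(\chi+3\varepsilon)n}$, then they lie in the same element of $\cP_n$. We prove by induction on $j<m$ that
\[
  |x_j-y_j|\leq e^{(\chi+\varepsilon)qj}\,L^{q\,\#(J\cap[0,j))}\,|x-y| .
\]
The right-hand side is at most $e^{(\chi+2\varepsilon)qm-(\chi+3\varepsilon)n}$, which is less than $\delta$ for large $n$. Suppose that the inequality holds for $j$. If $j\in J$, then $x_j$ and $y_j$ lie in the same element of $\cP_q$ because the records agree, and $T^q$ multiplies their distance by at most $L^q$. If $j\notin J$, then they lie in the same element by the choice of $\delta$, and \eqref{eq:step} applies. This gives the inequality for $j+1$. It also shows that $x$ and $y$ lie in the same element of $\cP_{qm}$, which refines $\cP_n$.
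\end{proof}

\subsection{The invertible case}

\begin{lemma} \label{lem:invertible}
If $f$ is injective on a Borel set of full $\mu$-measure, then every Borel set $E$ with $\mu(E)>0$ satisfies $\dimH E\geq1-\chiu/\chis$.
\end{lemma}

\begin{proof}
We restrict $f$ to an invariant Borel set of full measure on which it is a bijection. The backward itinerary of a point is now determined by its position, so $\pi$ is an isomorphism and $h_\mu(f)=\chiu$ by Theorem~\ref{the:srb}.

Let $\cP$ be a finite Borel partition that refines $\{K_1,\ldots,K_p\}$ and has $h=h_\mu(f,\cP)>0$. Put $\cP_{m,n}=\bigvee_{k=-m}^{n-1}f^{-k}\cP$, and let $\cP_{m,n}(x)$ be the element containing $x$. By the two-sided Shannon--McMillan--Breiman theorem (see Remark~\ref{rem:smb}),
\begin{equation} \label{eq:smb}
  \liminf_{m,n\to\infty}\frac{-\log\mu(\cP_{m,n}(x))}{m+n}\geq h
  \qquad\text{for almost every }x.
\end{equation}
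Let $0<4\varepsilon<\min\{h,\mu(E)\}$. Choose a set $G_0$ with $\mu(G_0)>1-\varepsilon$ on which $\mu(\cP_{m,n}(x))\leq e^{-(h-\varepsilon)(m+n)}$ for all large $m$ and $n$, uniformly in $x$. By (A5), Lemma~\ref{lem:count} applies to $(f,\cP)$ with $\chi=\chiu$, and to $(f^{-1},f\cP)$ with $\chi=|\chis|$. Let $G_1$ and $G_2$ be the resulting sets. Then $G=E\cap G_0\cap G_1\cap G_2$ has positive measure.

Let $r>0$ be small, let $U$ be a Borel set of diameter at most $r$, and put
\[
  n=\biggl\lfloor\frac{\log(1/r)}{\chiu+3\varepsilon}\biggr\rfloor,\qquad
  m=\biggl\lfloor\frac{\log(1/r)}{|\chis|+3\varepsilon}\biggr\rfloor .
\]
The set $U\cap G$ meets at most $e^{3\varepsilon n}$ elements of $\bigvee_{k=0}^{n-1}f^{-k}\cP$ and at most $e^{3\varepsilon m}$ elements of $\bigvee_{k=1}^{m}f^{k}\cP$. Hence it meets at most $e^{3\varepsilon(m+n)}$ elements of $\cP_{m,n}$, and
\[
  \mu(U\cap G)\leq e^{-(h-4\varepsilon)(m+n)}\leq e^{2h}r^s,\qquad
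  s=\frac{h-4\varepsilon}{\chiu+3\varepsilon}+\frac{h-4\varepsilon}{|\chis|+3\varepsilon}.
\]
The mass distribution principle gives $\dimH E\geq s$. Now let $\varepsilon\to0$, and then choose $\cP$ so that $h$ approaches $h_\mu(f)=\chiu$.
\end{proof}

\begin{remark} \label{rem:smb}
The usual proof of the one-sided theorem also gives \eqref{eq:smb}. Let $I_k\geq0$ be the conditional information function of $\cP$ given $\bigvee_{j=1}^kf^{-j}\cP$. For fixed $l$ and $n>l$,
\[
  -\log\mu(\cP_{m,n}(x))=\sum_{j=-m}^{n-1}I_{n-1-j}(f^jx)
  \geq\sum_{j=-m}^{n-1-l}\,\inf_{k\geq l}I_k(f^jx).
\]
By Birkhoff's theorem for $f$ and $f^{-1}$, the lower limit in \eqref{eq:smb} is at least $\int\inf_{k\geq l}I_k\,\diff\mu$. This tends to $h$ as $l\to\infty$, by martingale convergence and monotone convergence.
\end{remark}

\subsection{End of the proof}

Let $E$ be a Borel set with $\mu(E)>0$. If $\mu$ is absolutely continuous, then $E$ has positive area and $\dimH E=2$. Otherwise Lemmas~\ref{lem:dichotomy} and~\ref{lem:invertible} give $\dimH E\geq1-\chiu/\chis$. This proves the estimate, and it applies to $\Lambda_1$ because $\mu(\Lambda_1)=1$. If $\chiu+\chis>0$, then the second case would give a planar set of dimension greater than $2$, so $\mu$ is absolutely continuous. \qed

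\end{document}
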